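\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{conjecture}{Conjecture}
\newtheorem{mytheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{question}[lemma]{Question}
\newcommand\RR{\mathbb R}
\newcommand\ZZ{\mathbb Z}
\newcommand\htop{h_{\rm top}}
\newcommand\Diff{\operatorname{Diff}}
\newcommand\diag{\operatorname{diag}}
\newcommand\eps{\varepsilon}

\title{The entropy of $C^r$-perturbations of cycles\\ without a dominated splitting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Buzzi, Crovisier and Fisher used $C^1$-perturbations to turn the lack of a dominated splitting into horseshoes whose entropy reaches Ruelle's bound. They conjectured that, near a cycle of basic sets, $C^r$-perturbations reach this bound divided by $r$. We prove this, for every $r$ and in every dimension at least three, for all homoclinic tangencies, for all cycles of saddles each having at most one pair of opposite real eigenvalues, and for a large class of cycles of basic sets. We also show that the conjecture is false in general for each $r\geq2$: one saddle with two such pairs can be an obstruction.
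\end{abstract}

\tableofcontents

\section{Introduction}

Newhouse \cite{New} created horseshoes from homoclinic tangencies, with an entropy governed by a single Lyapunov exponent. In the $C^1$-topology, Buzzi, Crovisier and Fisher \cite{BCF} made all the exponents contribute. If a periodic point $p$ has large period and weak domination, they obtain a horseshoe with entropy at least
$$\Delta(f,p):=\min\Big(\sum_i\lambda_i^+(f,p),\ \sum_i\lambda_i^-(f,p)\Big),$$
where the $\lambda_i$ are the Lyapunov exponents and $\lambda^\pm=\max(\pm\lambda,0)$. Their proof rests on Franks' lemma, which fails in higher regularity. This paper extends their theorem to the $C^r$-topology.

\subsection{Horseshoes arising from cycles}
Let $M$ be a closed manifold of dimension $d$ and $r\geq1$ an integer. An invariant splitting $E\oplus F$ over a compact invariant set is \emph{dominated of index $i$} if $0<\dim E=i<d$ and, for some $N$, we have $\|Df^Nu\|\leq\|Df^Nv\|/2$ for all unit vectors $u\in E(x)$, $v\in F(x)$. A \emph{basic set} is a transitive, locally maximal hyperbolic set. It is a \emph{horseshoe} if it is a Cantor set. A \emph{cycle of basic sets} is a union
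$$\Lambda=\bigcup_{\ell\in\ZZ/\ell_0\ZZ}K_\ell\cup\operatorname{Orb}(x_\ell),\qquad x_\ell\in \big(W^u(K_\ell)\cap W^s(K_{\ell+1})\big)\setminus\bigcup_jK_j,$$
where the $K_\ell$ are disjoint basic sets, possibly of different indices, and $\ell_0\geq1$.

\begin{conjecture}[\cite{BCF}]
If a periodic point $p$ of $f\in\Diff^r(M)$ lies in a cycle of basic sets without a dominated splitting, then $f$ is a $C^r$-limit of diffeomorphisms having a horseshoe of entropy at least $\Delta(f,p)/r$.
\end{conjecture}

An \emph{opposite pair} of a periodic orbit is a pair $\{\rho,-\rho\}$ of real eigenvalues of the derivative at the period. We use two hypotheses.
\begin{itemize}
\item[(H1)] If some $K_\ell$ has no dominated splitting of index $i$, the same is true of some finite union of periodic orbits of $K_\ell$ and of orbits of $K_\ell$ connecting them.
\item[(H2)] If $K_\ell$ is a single periodic orbit and $p\notin K_\ell$, it has at most one opposite pair.
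\end{itemize}

\begin{maintheorem}
Let $d\geq3$ and $f\in\Diff^r(M)$. Let $p$ be a periodic point in a cycle of basic sets $\Lambda$ which has no dominated splitting and satisfies {\rm(H1)} and {\rm(H2)}. For any neighborhood $V$ of $\Lambda$, there is $g$ arbitrarily $C^r$-close to $f$, equal to $f$ outside $V$, having a horseshoe $K\subset V$ with
$$\htop(g,K)>\Delta(f,p)/r.$$
\end{maintheorem}

Hypothesis (H1) is automatic for cycles of periodic orbits. Hypothesis (H2) is automatic when $\ell_0=1$ or $d=3$. In particular:

\begin{corollary}
In any dimension $d\geq3$, the conjecture holds when $\Lambda$ is the closure of an orbit of homoclinic tangency of $p$. In dimension three it holds for every cycle of periodic orbits.
\end{corollary}

This applies to any homoclinic tangency of a saddle whose stable eigenvalues have a common modulus and whose unstable eigenvalues have a common modulus, such as a three-dimensional saddle-focus.

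\subsection{A counterexample}
Hypothesis (H2) cannot be dropped, even if the horseshoe may lie anywhere in $M$.

\begin{mytheorem}\label{t.counter}
For every $R\geq10$ there is a $C^\infty$-diffeomorphism $f$ of $S^2\times S^2\times S^2$ with a cycle formed by two hyperbolic fixed points $p,q$ such that:
\begin{itemize}
\item[--] the cycle has no dominated splitting and $\Delta(f,p)=R+1$;
\item[--] $\htop(g)\leq30$ for every $g$ in a $C^2$-neighborhood of $f$.
\end{itemize}
Thus the conjecture fails for every $r\geq2$.
\end{mytheorem}

The point $q$ has exactly two opposite pairs. We have not been able to remove (H1).

\begin{question}
Does the Main Theorem hold without {\rm(H1)}?
\end{question}
This is close to Gourmelon's conjectured dichotomy between ellipticity and domination for basic sets \cite{G2}.

\paragraph{\it Earlier work.}
On surfaces, the bound $\Delta/r$ at a homoclinic tangency is known. It comes from the tangencies of arbitrarily high order of Gonchenko, Turaev and Shilnikov \cite{GTS}, as used by Downarowicz and Newhouse \cite{DN}. In higher dimension, Mints and Turaev \cite{MT}, building on \cite{Mi}, obtain curves of homoclinic points, and two-dimensional discs of such points for bi-foci. Oscillations along these sets exploit one or two exponents. To exploit all of them, we control the transition along a homoclinic orbit in the transverse directions as well.

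We borrow several ideas. The circular permutation of the coordinates and the shape of the horseshoe come from \cite{BCF}. Duplicating a tangency by means of the ratio of the leading exponents, and composing tangencies to get a flatter one, are ideas of \cite{GTS}. Products of transitions go back to \cite{BDP}. Gourmelon \cite{G1} announced a program for making non-dominations robust by $C^r$-perturbations, and (H1) is a form of his ``mechanical'' non-domination. We prove what we need and do not use this announcement. (It has no hypothesis like (H2), and our example indicates that one is needed there too.) The fact that eigenvalues of opposite signs obstruct rotation is pointed out in \cite{G2}.

\subsection{Outline}
Section~\ref{s.prelim} fixes the notation and Section~\ref{s.tools} contains the perturbation lemmas. Section~\ref{s.main} proves the Main Theorem: we build many degenerate homoclinic orbits, compose them into a flat one, and then create the horseshoe. Section~\ref{s.counter} proves Theorem~\ref{t.counter} and can be read independently of Sections~\ref{s.tools} and~\ref{s.main}.

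\section{Preliminaries}\label{s.prelim}

In Sections~\ref{s.prelim}--\ref{s.main}, a \emph{perturbation} is arbitrarily $C^r$-small and supported in $V$, and the perturbed map is always called $g$. We make finitely many perturbations. All the orbits and homoclinic relations that we use lie in $V$.

\paragraph{Saddles.}
Let $B$ be the derivative at the period at a point of a saddle periodic orbit $O$. A \emph{block} is the sum of the generalized eigenspaces associated to one modulus. We use bases made of bases of the blocks, in order of increasing modulus, and set
$$E_i=\langle e_1,\dots,e_i\rangle,\qquad F_i=\langle e_{i+1},\dots,e_d\rangle.$$
An index $0<i<d$ is a \emph{gap} if $E_i$ is a sum of blocks. Otherwise it is \emph{interior} to a block. The stable dimension $s$ is a gap, with $E^s=E_s$ and $E^u=F_s$.

The saddle is \emph{linearized} if its return map equals $B$ in a smooth chart. By Sternberg's theorem \cite{St}, such a chart exists if $g$ is $C^\infty$ near $O$ and the moduli of the blocks are multiplicatively independent.

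\paragraph{Connections.}
A \emph{connection} from $O$ to $O'$ is a non-periodic orbit in $W^u(O)\cap W^s(O')$. It is a \emph{loop} if $O=O'$. For linearized saddles, its \emph{transition} $T$ is the germ of an iterate of $g$ sending a point $z^u\in E^u$ of the first chart to a point $z^s\in E^s$ of the second. Its \emph{jet}, also denoted by $T$, is the $r$-jet at $0$ of $x\mapsto T(z^u+x)-z^s$. Other choices of $z^u,z^s$ compose it with powers of the linear return maps, which will not matter.

A \emph{configuration} is a finite union of saddles and connections between them. It has no dominated splitting of index $i$ exactly when either $i$ is not a gap of one of its saddles, or $DT(F_i)\cap E_i\neq0$ for one of its connections.

\paragraph{Minors and types.}
For $X\in GL(d,\RR)$ let $m_i(X)$ be the lower right minor of size $d-i$, and write $m_i(T)=m_i(DT)$. It vanishes exactly when $X(F_i)\cap E_i\neq0$. If $X$ preserves $E_i$ and $F_i$, then
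\begin{equation}\label{e.mult}
m_i(XY)=m_i(YX)=m_i(X)\,m_i(Y).
\end{equation}
Any $X$ can be written $u\tau l$ with $u$ upper triangular, $l$ lower triangular and $\tau$ a unique permutation matrix, the \emph{type} of $X$. Then $m_i(X)=0$ if and only if $m_i(\tau)=0$.

Let $\sigma_i$ be the transposition $(i,i+1)$. Let $\sigma_i(t)$ be the matrix obtained from it by putting $t$ in position $(i+1,i+1)$. A \emph{word of $J$} is a product, in any order, of the $\sigma_i$, $i\in J$, each used once. Its vanishing minors are the $m_i$, $i\in J$.

\begin{lemma}\label{l.word}
If $m_i(X)=0$ for all $i\in J$, then $X$ is a limit of matrices whose type is a word of $J$.
\end{lemma}
\begin{proof}
For $i\in J$, the type $\tau$ of $X$ does not preserve $\{1,\dots,i\}$, so $\sigma_i$ occurs in a reduced expression of $\tau$. Keeping one occurrence of each of these letters gives a word $c$ of $J$, and $c\leq\tau$ in the Bruhat order \cite[Theorem 2.2.2]{BB}. So $c$ is reached from $\tau$ by successive transpositions of inverted pairs. Each of them is realized by adding a small entry at the lower right corner of the corresponding antidiagonal $2\times2$ submatrix.
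\end{proof}

\section{Perturbative tools}\label{s.tools}

\subsection{Concatenation}
Each connection of a configuration has a point which is isolated in the configuration. Composing $g$ with a diffeomorphism supported near that point, and shrinking the charts, allows the following operations. They leave the rest of the configuration unchanged.

\begin{itemize}
\item[(P1)] Move $z^u,z^s$ slightly and give $T$ any nearby jet of finite order. One can also make $T$ equal, near $z^u$, to its Taylor polynomial of degree $r$.
\item[(P2)] Replace the linear map $B$ of a saddle by a nearby matrix, and restore the jets of the adjacent transitions.
\item[(P3)] Let $T_1$ end at $O$ and let another connection $T_2$ start at $O$. For $n$ large and $T_k'$ close to $T_k$, replace both by one connection with jet $T_2'B^nT_1'$. Likewise, \emph{close} a loop $T$ into a periodic orbit with return jet $B^nT'$.
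\end{itemize}
For (P3), let $(x,0)$ be the end point of $T_1$ and $(0,y)$ the initial point of $T_2$ in $E^s\oplus E^u$. It suffices to move them to $(x,B^{-n}y)$ and $(B^nx,y)$.

We can always linearize the saddles of a configuration. Approximate $g$ by a map which is smooth on a neighborhood of $\Lambda$, and multiply the blocks by generic scalars close to $1$. For the gaps $i$, the spaces $F_i$ along the local unstable manifolds and $E_i$ along the local stable manifolds vary continuously. So local perturbations restore the connections and the relative positions of these spaces. This will be done without further comment.

A saddle with a transverse loop lies in a horseshoe. Hence it has infinitely many transverse loops, and infinitely many transverse connections to and from each homoclinically related saddle. They persist under perturbation, so \emph{new} ones are always available. Closing a transverse loop gives a homoclinically related saddle.

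\begin{lemma}\label{l.absorb}
Let $u$ and $l$ be block upper and block lower unipotent matrices for $B$. If $DT_1=uX_1$ and $DT_2=X_2l$, then for all large $n$ the two connections can be concatenated into one with derivative $X_2B^nX_1$. A loop with derivative $uXl$ can be closed into an orbit with return derivative conjugate to $B^nX$. One may replace $B$ by block diagonal matrices $B_n\to B$.
\end{lemma}
\begin{proof}
The matrices $u_n=B^nu^{-1}B^{-n}$ and $l_n=B^{-n}l^{-1}B^n$ tend to the identity. Use (P3) with the derivatives $ul_nX_1$ and $X_2lu_n$, respectively $ul_nXlu_n$.
\end{proof}

\subsection{Removing a saddle}

\begin{lemma}\label{l.remove}
Let $T_1$ end at $O$ and let another connection $T_2$ start at $O$. For $k=1,2$, let $J_k$ be a set of gaps of $O$ such that $m_i(T_k)=0$ for $i\in J_k$. Select some blocks of $O$, at most one of which has an opposite pair, and let $J_0$ be the set of their interior indices. A perturbation, which changes $B$ only on the selected blocks, replaces $T_1,T_2$ by a connection with $m_i=0$ for all $i\in J_0\cup J_1\cup J_2$.
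\end{lemma}
\begin{proof}
We may assume that $J_1\cap J_2=\emptyset$ and, by Lemma~\ref{l.word}, that $DT_k=u_kc_kl_k$ with $c_k$ a word of $J_k$. Let $u_0$ and $l_0$ be the block diagonal parts of $u_1$ and $l_2$. Lemma~\ref{l.absorb} gives a connection with derivative
$$u_2\,c_2\,Y\,c_1\,l_1,\qquad Y=l_0B_n^nu_0.$$
By \eqref{e.mult}, its minors $m_i$ vanish for $i\in J_1\cup J_2$. They vanish for $i\in J_0$ provided that, in each selected block, $Y$ sends the last basis vector $e''$ to a multiple of the first one $e'$.

Perturb each selected block so that its eigenvalues become simple and keep their modulus $\rho$. This can be done in a real triangular form, without creating an opposite pair, by turning two equal real eigenvalues into conjugate ones. The block is then a direct sum of planar similarities and of at most two lines, with eigenvalues $\rho$ and $-\rho$.

After perturbing $u_0$ and $l_0$, the vectors $v=u_0e''$ and $v'=l_0^{-1}e'$ have non-zero components on all these summands. Hence there are bounded matrices $Z_n$, commuting with $B$, such that $B^ne^{Z_n}v\in\RR v'$. When both lines are present, this requires $n$ to have a given parity. That happens for at most one block. Take $B_n=Be^{Z_n/n}$.
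\end{proof}

\begin{lemma}\label{l.transfer}
Let $P$ be a saddle and $Y$ a configuration whose saddles are equal or homoclinically related to $P$. Let $J\neq\emptyset$ be a set of gaps of $P$ at which $Y$ has no dominated splitting. A perturbation, which does not change the derivative at $P$, gives a loop at $P$ with $m_i=0$ for all $i\in J$.
\end{lemma}
\begin{proof}
Extend each connection of $Y$ to a chain from $P$ to $P$ by new transverse connections. Remove the intermediate saddles with Lemma~\ref{l.remove}, selecting no block. Next, for each block of each saddle $O\neq P$ of $Y$, take new connections $P\to O\to P$ and remove $O$, selecting only that block. For each $i\in J$, one of the resulting loops has $m_i=0$. Concatenate these loops with Lemma~\ref{l.remove}.
\end{proof}

\subsection{Secondary loops}

\begin{lemma}\label{l.fold}
Let $T$ be a loop at $O$ whose type $c$ is a word of a set $J\ni s$. Let $T'$ be either $T$ or a transverse loop at $O$. After a perturbation, one of the following holds.
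\begin{itemize}
\item[(i)] The loop $T$ is transverse, $m_i(T)=0$ for $i\in J\setminus\{s\}$, and another loop has $m_s=0$.
\item[(ii)] The loop $T$ still has type $c$. For every large $n$, some loop follows $T$, spends $n$ periods near $O$, and follows $T'$. As $n\to\infty$, it passes arbitrarily close to the base points of $T$ and $T'$.
\end{itemize}
\end{lemma}
\begin{proof}
The space $DT(E^u)\cap E^s$ is a line. Perturbing the $2$-jet, we make the tangency quadratic, hence isolated. Write $DT=ucl$. Let $T_t$, $0\leq t\leq t_0$, be a small family of perturbations with the same base points, whose derivatives are obtained by replacing $\sigma_s$ by $\sigma_s(t)$ in $c$. For $t>0$, the loop $T_t$ is transverse and its minors of index in $J\setminus\{s\}$ vanish. Put $T'_t=T_t$ if $T'=T$, and $T'_t=T'$ otherwise.

Choose small product neighborhoods $D^s\times D^u$ and $D'^s\times D'^u$ of the initial points of $T$ and $T'$. If $t_0$ is small, $T_t(\partial D^u)$ and $T'_t(\partial D'^u)$ avoid $E^s$. Consider the compact set of $(t,y)\in[0,t_0]\times D^u$ such that
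$$B^nT_t(y)\in D'^s\times D'^u\qquad\text{and}\qquad T'_tB^nT_t(y)\in E^s.$$
For $n$ large, $T_t(y)$ is close to $E^s$ and $B^nT_t(y)$ is close to $E^u$. So there is no solution on the boundary of either neighborhood. There are solutions for $t=t_0$ by the inclination lemma.

If for some large $n$ a solution with $t>0$ is a tangency, we get (i). Otherwise the solutions continue to all $t\in(0,t_0]$, and by compactness to $t=0$. Since the intersections are isolated, this gives (ii).
\end{proof}

\section{Proof of the Main Theorem}\label{s.main}

The proof has three parts. Sections~\ref{ss.saddle} and~\ref{ss.many} provide a saddle with as many elementary degenerate loops as we wish. Section~\ref{ss.flat} composes them into a loop whose jet is a circular permutation up to harmless terms. Section~\ref{ss.horseshoe} builds the horseshoe.

\subsection{A totally degenerate loop}\label{ss.saddle}

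\begin{proposition}\label{p.saddle}
After a perturbation, $g$ has a linearized saddle $Q$ with real eigenvalues of multiplicatively independent moduli, such that $\Delta(g,Q)>\Delta(f,p)$. Moreover $Q$ has a transverse loop, and a loop whose minors $m_1,\dots,m_{d-1}$ all vanish.
\end{proposition}
\begin{proof}
\noindent{\bf Step 1. A cycle of saddles.}
Assume $p\in K_1$. By (H1), each $K_\ell$ contains a configuration $Y_\ell$ which lacks domination at the same indices as $K_\ell$. Let $P_1$ be the orbit of $p$. For $\ell\neq1$, let $P_\ell=K_\ell$ if $K_\ell$ is a periodic orbit. Otherwise let $P_\ell$ be a periodic orbit in $K_\ell\setminus Y_\ell$.

Suppose all the $K_\ell$ are dominated at an index $i$. The dominating bundles extend continuously to their local unstable sets, and the dominated ones to their local stable sets. As $\Lambda$ is not dominated, these extensions fail to be transverse at some $x_\ell$. The manifolds $W^u(P_\ell)$ and $W^s(P_\ell)$ are dense in the local unstable and stable sets of $K_\ell$. So a perturbation near each $x_\ell$ gives a connection from $P_\ell$ to $P_{\ell+1}$ with the same relative positions of these bundles.

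Now linearize the saddles. In doing so, increase $\Delta(p)$ slightly, and destroy the opposite pairs of those $P_\ell$, $\ell\neq1$, that lie in infinite basic sets. Apply Lemma~\ref{l.transfer} to $P_\ell$ and $Y_\ell$ whenever $Y_\ell$ lacks domination at a gap of $P_\ell$. Concatenate the resulting loop with the connection leaving $P_\ell$, using Lemma~\ref{l.remove}. We get a cycle of distinct saddles with the following property:
\begin{center}
\emph{each index $i$ is interior to a block of a saddle, or $m_i=0$ for a connection.}
\end{center}

\noindent{\bf Step 2. A single loop.}
Remove $P_{\ell_0},\dots,P_2$ one after the other by Lemma~\ref{l.remove}, selecting all their blocks. This is allowed by (H2), and preserves the property above. We are left with a loop $T$ at $p$ such that $m_i(T)=0$ for every gap $i$ of $p$, including $s$.

Apply Lemma~\ref{l.word}, then Lemma~\ref{l.fold} with $T'=T$. In case (ii), make one secondary loop transverse by (P1). In both cases $p$ has a transverse loop, and its orbit together with two loops forms a configuration $Y$ with no dominated splitting.

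\medskip\noindent{\bf Step 3. Real spectrum.}
The horseshoe of $p$ contains another periodic orbit $q$ which spends most of its time near the orbit of $p$. Then $\Delta(g,q)>\Delta(f,p)$. Perturb $q$ so that each block is a line or carries a planar similarity with non-real eigenvalues.

A generic transverse loop at $q$ has derivative $uXl$ as in Lemma~\ref{l.absorb}, with $X$ block diagonal and not conformal on any of the planes. By the polar decomposition, on each plane some rotation composed with $X$ has real eigenvalues of distinct moduli. For $n$ large, changing the angles of $B$ by $O(1/n)$ realizes these rotations in $B^n$. Closing the loop gives a saddle $Q$ with real eigenvalues of distinct moduli. It is related to $p$ and its exponents are close to those of $q$. Linearize $Q$ and apply Lemma~\ref{l.transfer} to $Q$ and $Y$.
\end{proof}

From now on, $\pi$ is twice the period of $Q$, and we use $g^\pi$ as the return map. Its linear part will not be changed:
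$$A=\diag(e^{\chi_1},\dots,e^{\chi_d}),\qquad\chi_1<\dots<\chi_s<0<\chi_{s+1}<\dots<\chi_d.$$
The $\chi_k$ are rationally independent. Replacing $g$ by its inverse if necessary, we assume $\sum\chi_k<0$, so that
$$\Delta:=\chi_{s+1}+\dots+\chi_d=\pi\,\Delta(g,Q).$$
The Cauchy--Binet formula gives, uniformly for bounded $X,Y$,
\begin{equation}\label{e.cb}
e^{-n(\chi_{i+1}+\dots+\chi_d)}\,m_i(YA^nX)\longrightarrow m_i(Y)\,m_i(X).
\end{equation}

\subsection{Many elementary loops}\label{ss.many}

\begin{proposition}\label{p.many}
For any $N$, a perturbation gives $N$ loops at $Q$ of type $\sigma_i$, for each $0<i<d$.
\end{proposition}
\begin{proof}
By Lemma~\ref{l.word}, it is enough to get distinct loops, $N$ of them with $m_i=0$ for each $i$.

\medskip\noindent{\bf Step 1. Separation.}
\emph{A loop $T$ whose type $c$ is a word of $J$, with $\#J\geq2$, can be replaced by two loops, whose minors vanish on $J\setminus\{i\}$ and on $\{i\}$ respectively, for some $i\in J$.}

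One of the two extreme letters of $c$ is not $\sigma_s$. Inversion of $g$ reverses the word, so we may assume $DT=u\,c'\sigma_i\,l$ with $i\neq s$. Take a new transverse loop $T'$ with $m_i(T')\neq0$. If $s\in J$, apply Lemma~\ref{l.fold}; in case (i) we are done. So we may assume (ii), which also holds when $s\notin J$ by the inclination lemma.

Write $l^{-1}\sigma_i\sigma_i(t)l=e^{tZ}$. Since $i\neq s$, the matrix $Z$ preserves $E^u$. Precompose $T$ with the flow, for $|t|\leq t_0$, of a cut-off of the vector field $Z(x-z^u)$. This flow preserves the local unstable manifold. Hence both $T$ and the secondary loop persist.

The derivative of the first loop becomes $u\,c'\sigma_i(t)\,l$. Its minors vanish on $J\setminus\{i\}$, and its minor $m_i$ is a non-zero multiple of $t$. By \eqref{e.cb}, for $n$ large the minor $m_i$ of the secondary loop has opposite signs at $t=\pm t_0$. So it vanishes for some $t$.

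By induction and Lemma~\ref{l.word}, we obtain one loop of each type $\sigma_i$.

\medskip\noindent{\bf Step 2. Duplication for $i\neq s$.}
A loop with derivative $u\sigma_il$ is transverse. For $|t|\leq t_0$ and $n$ large, it can be closed into a saddle $q$ related to $Q$, with return derivative $B_t=A^nu\sigma_i(t)l$.

Suppose the minor $m_j(u\sigma_i(t)l)$ is non-zero. The normalized exterior power $\wedge^{d-j}B_t$ converges to a rank one matrix whose trace is this minor. So $j$ is a gap, and the product of the $d-j$ largest eigenvalues has the sign of the minor. Therefore every $j\neq i$ is a gap for all $t$. If $i$ were a gap for all $t$, the corresponding product would be continuous and would change sign without vanishing. So for some $t$, the saddle $q$ has a two-dimensional block $\Pi$ with interior index $i$. After a perturbation, its eigenvalues on $\Pi$ are either an opposite pair, or non-real with an irrational angle.

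Take $2N$ pairs of generic transverse connections $Q\to q\to Q$. By Lemma~\ref{l.absorb} and \eqref{e.mult}, the $k$-th pair gives a loop with $m_i=0$ as soon as $B^{n_k}v_k\in\RR v_k'$ for a large $n_k$. Here $B$ is the linear map at $q$, and $v_k,v'_k\in\Pi$ are generic vectors determined by the two connections. By (P1), it suffices to achieve this up to an arbitrarily small angle.

For an irrational rotation this is clear. For an opposite pair, use the eigenvectors as coordinates. The logarithm of $|\operatorname{slope}(v_k')/\operatorname{slope}(v_k)|$ has the same sign for $N$ values of $k$. Change the ratio of the eigenvalues from $-1$ to $-e^\eps$, with $\eps$ small and of that sign. For each of these $k$, some $n_k$ of the right parity and of order $1/|\eps|$ matches the slopes up to $O(\eps)$.

\medskip\noindent{\bf Step 3. Duplication for $i=s$.}
Let $T$ have type $\sigma_s$, with a quadratic tangency. Let $\phi$ be a non-zero linear form vanishing on $E^s+DT(E^u)$. The form $u\sigma_sl$ of $DT$ shows that $\phi(e_{s+1})\neq0$ and $\kappa:=-\phi(DTe_s)\neq0$. Normalize $\phi(e_{s+1})=1$.

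Take two new generic transverse loops. Iterating a piece of $W^u(Q)$ from the end point of the first, we get graphs $U_j$ over $E^u$. Iterating backwards a piece of $W^s(Q)$ from the initial point of the second, we get graphs $S_k$ over $E^s$. In the $C^2$-topology, they are the graphs of
$$e^{j\chi_s}(\xi e_s+o(1))\qquad\text{and}\qquad e^{-k\chi_{s+1}}(\zeta e_{s+1}+o(1)),\qquad \xi\zeta\neq0.$$
By (P1), we may vary $\xi$ in a small interval. Put $U_\infty=E^u$ and $S_\infty=E^s$. By the implicit function theorem, $T+\mu e_{s+1}$ makes $U_j$ tangent to $S_k$ when $\mu$ equals
$$\mu(j,k)=\kappa\xi e^{j\chi_s}+\zeta e^{-k\chi_{s+1}}+o\big(e^{j\chi_s}+e^{-k\chi_{s+1}}\big).$$
As $\chi_s/\chi_{s+1}$ is irrational, there are $j,k\to\infty$ such that the ratio of the moduli of the two leading terms tends to $1$. Adjusting $\xi$, we get $\mu(j,\infty)=\mu(\infty,k)$ if these terms have the same sign, and $\mu(j,k)=\mu(\infty,\infty)$ otherwise. For this value of $\mu$ there are two distinct tangent loops. Repeat the construction.
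\end{proof}

\subsection{A flat homoclinic tangency}\label{ss.flat}

\paragraph{Weights.}
We take the indices modulo $d$, with representatives in $(s-d,s]$, and extend $\chi$ periodically. Define $\omega$ on $\ZZ$ by $\omega(0)=0$ and $\omega(k-1)=\omega(k)+\chi_k$. Then $\omega(s-d)=\Delta<\omega(s)$. Moreover $\omega\geq0$ on $[s-d,s]$ and $\omega\leq\Delta$ on $(-\infty,0]$. The \emph{weights} are
$$w_k=\min(\omega(k),\Delta),\qquad s-d<k\leq s.$$
In particular $w_d=0$ and $w_s=\Delta$.

\begin{proposition}\label{p.flat}
After a perturbation, $Q$ has a loop whose jet has components
\begin{equation}\label{e.flat}
T_{k+1}(x)=\kappa_kx_k+\sum_{2\leq|\beta|\leq r,\ \langle\beta,w\rangle\geq w_k}c_{\beta,k}\,x^\beta,\qquad\kappa_k\neq0.
\end{equation}
\end{proposition}

A monomial $x^\beta e_j$ has \emph{character} $\alpha=\beta-e_j\in\ZZ^d$. It is \emph{bad} if $2\leq|\beta|\leq r$ and $\langle\beta,w\rangle<w_j$. Note that this forces $\beta_j=0$.

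\begin{lemma}\label{l.bad}
Let $\alpha$ be the character of a bad monomial.
\begin{itemize}
\item[(a)] The number $\langle\alpha,\chi'\rangle$ takes both signs as $\chi'$ ranges over the permutations of $\chi$.
\item[(b)] If all the entries of $\alpha$ are odd, then $d=3$ and the monomial is $x^ky\,e_z$. Here $x,y,z$ denote the coordinates of weights $0$, $w_y\geq\Delta/2$ and $\Delta$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) The average over all permutations is $(|\beta|-1)\sum\chi_k/d<0$. To find a positive value, let $k_0$ be the smallest representative with $\beta_{k_0}>0$ and let $t_0=k_0-(s-d)\geq1$. Then
$$\sum_{t=0}^{t_0-1}\sum_k\alpha_k\chi_{k-t}=\sum_k\beta_k\,\omega(k-t_0)-\sum_k\beta_k\,\omega(k)-\big(\omega(j-t_0)-\omega(j)\big).$$
The first sum on the right is at least $\omega(s-d)=\Delta$. The second is $\langle\beta,w\rangle<w_j$, since $w_k<\Delta$ on the support of $\beta$. The last bracket is at most $\Delta-w_j$: it is negative if $j>t_0$, and otherwise $\omega(j-t_0)\leq\Delta$. So the total is positive.

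(b) As the $\chi_k$ increase, $w_k\geq k\Delta/s$ for $1\leq k\leq s$, and $w_{-k}\geq k\Delta/(d-s)$ for $0\leq k<d-s$. Hence $\sum w_k\geq d\Delta/2$. If $\beta_k\geq1$ for all $k\neq j$, then $d\Delta/2-w_j<w_j\leq\Delta$. So $d=3$, and the form of the monomial follows.
\end{proof}

We call the monomials in (b) \emph{exceptional}. There is at most one in each degree.

\paragraph{A chain of groups.}
List first the linear monomials $x_ie_j$, $1\leq i<j\leq d$, by increasing $j-i$. Then list the bad monomials by increasing degree, an exceptional one being first in its degree. Let $G_0$ be the group of jets whose linear part is lower triangular with positive diagonal. Let $G_\nu\subset G_0$ be defined by the vanishing of the coefficients of the first $\nu$ monomials.

Fix $\nu$ and let $\alpha$ be the character of the $\nu$-th monomial. For $T\in G_{\nu-1}$, let $\delta(T)$ be the diagonal of $DT$ and $c(T)$ the coefficient of this monomial in $\delta(T)^{-1}T$. A composition of maps without bad monomials has no bad monomial. Also, the cross terms of a given degree in a composition involve only terms of lower degree; for linear monomials, the same holds with $j-i$ in place of the degree. It follows by induction that each $G_\nu$ is a group normalized by all invertible diagonal matrices, and that on $G_{\nu-1}$
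\begin{equation}\label{e.cocycle}
c(T_2T_1)=c(T_1)+\delta(T_1)^\alpha\,c(T_2).
\end{equation}

Let $W$ be the group of signed permutation matrices of determinant $1$. Call a set of jets \emph{attainable} if, from sufficiently many loops of each type $\sigma_i$, the operations (P1) and (P3) produce a loop with jet in that set. The number of loops needed must be bounded in advance. We prove by induction on $\nu$:
\begin{equation}
\text{for all $v,v'\in W$, the set $v'G_\nu v^{-1}$ is attainable.}\tag{$*_\nu$}
\end{equation}
Proposition~\ref{p.flat} follows from Proposition~\ref{p.many} and the last of these statements. Take $v$ to be the identity and $v'$ a signed lift of $e_k\mapsto e_{k+1}$.

\begin{proof}[Proof of $(*_0)$]
Any matrix is $u\tau\delta l$, where $u,l$ are upper and lower unipotent, $\delta$ is positive diagonal, and $\tau$ is a unique signed permutation, its \emph{signed type}. By Lemma~\ref{l.absorb}, signed types multiply under concatenation.

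By the pigeonhole principle, we may assume that our loops of type $\sigma_i$ have a common signed type $\tau_i$. Inserting a small entry $\pm t$ in position $(i+1,i+1)$ of $\tau_i$ gives two diagonal signed types. They have the same determinant as $\tau_i$, and differ by the signs in positions $i$ and $i+1$. The finite group generated by all these signed types contains the even sign changes and a lift of each $\sigma_i$ of determinant $1$. So it contains $W$, and every signed type in $W$ is attainable.

Take two loops $T_1,T_3$ with positive determinant. Write
$$DT_1\,v=u_1\tau\delta_1l_1,\qquad v'^{-1}DT_3=l_3'\,\tau'\delta_3l_3,$$
where $l_3,l_3'$ are both lower unipotent (the usual Bruhat decomposition). Take $T_2$ of signed type $(\tau\tau')^{-1}\in W$. Two applications of Lemma~\ref{l.absorb} give a loop $T$ with $v'^{-1}DT\,v=l_3'\,\delta\,l_1$, for some positive diagonal $\delta$.
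\end{proof}

\begin{proof}[Proof that $(*_{\nu-1})$ implies $(*_\nu)$]
We say that a loop $T$ goes \emph{from $v$ to $v'$} if $\tilde T:=v'^{-1}Tv\in G_{\nu-1}$. Concatenating a loop to $v$ with a loop from $v$ gives $\tilde T_2A_v^n\tilde T_1$, where $A_v=v^{-1}Av$. The exponents of $A_v$ can be any permutation of $\chi$. We write $c_k=c(\tilde T_k)$ and $\delta_k=\delta(\tilde T_k)$. We need a loop from $v$ to $v'$ with $c=0$.

\medskip\noindent\emph{1. The monomial is not exceptional.}
Choose $v_\pm\in W$ such that $A_{v_\pm}^\alpha=e^{\rho_\pm}$, with $\rho_-<0<\rho_+$ and $\rho_-/\rho_+$ irrational. For a linear monomial take $\rho_-=\chi_1-\chi_2$ and $\rho_+=\chi_3-\chi_1$. For a bad one use Lemma~\ref{l.bad}(a). The ratio is then irrational, because two permutations of a vector with positive sum cannot be negatively proportional.

Take $T_1$ from $v$ to $v_-$ and $T_3$ from $v_+$ to $v_-$, with $c_1c_3\neq0$. For any diagonal $\epsilon\in W$, the loop $T_3$ also goes from $v_+\epsilon$ to $v_-\epsilon$, and this multiplies $c_3$ by $\epsilon^\alpha$. As $\alpha$ has both an odd and an even entry, we can choose $\epsilon$ so that $c_1c_3<0$.

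Take $T_2$ from $v_-$ to $v_+\epsilon$ and $T_4$ from $v_-\epsilon$ to $v'$. Concatenate the four loops with passages of lengths $n_1,n_2,n_3$. By \eqref{e.cocycle}, the resulting coefficient is
$$c_1+\delta_1^\alpha e^{n_1\rho_-}c_2+(\delta_1\delta_2)^\alpha e^{n_1\rho_-+n_2\rho_+}\big(c_3+\delta_3^\alpha e^{n_3\rho_-}c_4\big).$$
We can let $n_1,n_2,n_3\to\infty$ so that $n_1\rho_-+n_2\rho_+$ converges to any given real number. So the coefficient can be made to tend to zero. A small change of $c_1$ then cancels it.

\medskip\noindent\emph{2. The monomial is exceptional, equal to $x^ky\,e_z$.}
Let $S_t(x,y,z)=(x,y+tx^k,z)$. We have $\alpha=\alpha'+\alpha''$, where $\alpha'$ and $\alpha''$ are the characters of $x^ke_y$ and $y^2e_z$.

Choose $v_1,v_2\in W$ which give to $(x,y,z)$ the exponents $(\chi_1,\chi_3,\chi_2)$ and $(\chi_3,\chi_1,\chi_2)$. Put $A_j=A_{v_j}^{n_j}$. As $n_1,n_2\to\infty$, the numbers
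$$A_1^{\alpha'},\qquad A_1^{-\alpha''},\qquad A_2^{-\alpha'},\qquad A_2^{\alpha''}$$
all tend to zero. Choose $n_1,n_2$ so that $A_1^{\alpha'}$ and $A_2^{-\alpha'}$ are both of the order of some $\eps\to0$.

Take loops $T_1,T_2,T_3$ from $v$ to $v_1$, from $v_1$ to $v_2$, and from $v_2$ to $v'$. Write $\tilde T_2=\delta_2h$. The monomial $y^2e_z$ is not bad, so we may assume that its coefficient $\kappa$ in $h$ is non-zero. The jet $S_{-t}hS_t$ agrees with $h$ up to degree $k$. Since our monomial is first in degree $k+1$, this jet lies in $G_{\nu-1}$. Its coefficient is $c_2+2\kappa t$.

Replace $\tilde T_1$ by $S_{t_1}\tilde T_1$ and $\tilde T_3$ by $\tilde T_3S_{t_3}$, where $t_1=tA_1^{\alpha'}$ and $t_3=-t(A_2\delta_2)^{-\alpha'}$. The concatenation becomes $\tilde T_3A_2\delta_2\,(S_{-t}hS_t)\,A_1\tilde T_1$. Its coefficient is
$$c_1+(A_1\delta_1)^\alpha\big(c_2+2\kappa t+(A_2\delta_2)^\alpha c_3\big).$$
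It vanishes for some $t=O(1+A_1^{-\alpha}+A_2^\alpha)$. Then $t_1$ and $t_3$ are
$$O(\eps t)=O\big(\eps+A_1^{-\alpha''}+A_2^{\alpha''}\big),$$
which tends to zero. So these replacements are allowed by (P1).
\end{proof}

\subsection{The horseshoe}\label{ss.horseshoe}
By (P1), we may assume that the transition of the loop of Proposition~\ref{p.flat} equals the polynomial \eqref{e.flat} near $z^u$. We will fix $\Gamma$ large, then $\delta$ small, and then let $n\to\infty$.

\paragraph{The construction.}
Close the loop as in (P3), with a passage of length $n$, by translating the polynomial. Center the coordinates on the resulting periodic orbit. Let $\varphi$ be a smooth $1$-periodic function with $\varphi(t)=\Gamma t$ for $|t|\leq1/4$, and let $L=\lfloor e^{n\Delta/r}/n\rfloor$. Compose the transition with the shear
$$x\longmapsto x+\delta e^{-n\Delta}\varphi(Lx_1/\delta)\,e_{s+1},$$
cut off outside a fixed small ball. Its $C^r$-distance to the identity is $O(e^{-n\Delta}L^r)$, which tends to zero.

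\paragraph{Rescaling.}
At the end of the transition, set $x_k=\delta e^{-nw_{k-1}}Y_k$. After applying $A^n$, the $k$-th coordinate is $\delta e^{-nw_k}\theta_kY_k$, where
$$\theta_k=e^{n(\chi_k-w_{k-1}+w_k)}.$$
We have $\theta_k\leq1$ for $1\leq k\leq s$ and $\theta_k=1$ for $s<k\leq d$. For bounded $Y$, the intermediate iterates stay within $O(\delta)$ of the periodic orbit. By \eqref{e.flat}, an orbit $(Y^t)_{t\in\ZZ}$ of the return map satisfies
\begin{align*}
Y^{t+1}_{k+1}&=\kappa_k\theta_kY_k^t+R_k(Y^t)\qquad(k\neq s),\\
Y^{t+1}_{s+1}&=\kappa_s\theta_sY_s^t+R_s(Y^t)+\varphi(LY_1^{t+1}).
\end{align*}
On bounded sets, the $R_k$ have $C^1$-norm $O(\delta)$, uniformly in $n$. This is the purpose of the condition $\langle\beta,w\rangle\geq w_k$.

\paragraph{Dynamics of the return map.}
Fix a sequence $(j_t)\in\{0,\dots,L-1\}^\ZZ$. We look for orbits with $|LY_1^t-j_t|\leq1/4$ for all $t$. The equations become
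\begin{align*}
Y_1^{t+1}&=j_{t+1}/L+\big(Y_{s+1}^{t+1}-\kappa_s\theta_sY_s^t-R_s(Y^t)\big)/(\Gamma L),\\
Y_{k+1}^{t+1}&=\kappa_k\theta_kY_k^t+R_k(Y^t)&&(1\leq k<s),\\
Y_k^t&=\kappa_k^{-1}\big(Y_{k+1}^{t+1}-R_k(Y^t)\big)&&(s<k\leq d).
\end{align*}
In $\ell^\infty(\ZZ,\RR^d)$ they read
$$Y=\mathcal NY+(j_t/L)_t\,e_1+\mathcal E(Y).$$
The linear operator $\mathcal N$ is nilpotent, and $\|(I-\mathcal N)^{-1}\|\leq C$ with $C$ depending only on the $\kappa_k$. On the ball of radius $2C$, the map $\mathcal E$ has $C^1$-norm $O(\delta+1/L)$. By the contraction principle there is a unique solution in this ball, and it lies in the interior. If $\Gamma$ is large, the first equation gives $|LY_1^t-j_t|<1/8$. So the solution is a true orbit.

These orbits form a locally maximal set, conjugate to the full shift on $L$ symbols. Along each of them, the linearized equation is invertible on $\ell^\infty$, with a uniform bound. This is equivalent to a uniform exponential dichotomy \cite[Theorem 7.6.5]{He}, so the set is hyperbolic.

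Its iterates under $g$ form a horseshoe $K\subset V$. If the transition consists of $n_0$ iterates, then
$$\htop(g,K)=\frac{\log L}{n\pi+n_0}\ \underset{n\to\infty}{\longrightarrow}\ \frac{\Delta}{r\pi}=\frac{\Delta(g,Q)}r>\frac{\Delta(f,p)}r.$$
The Main Theorem is proved.\qed

\section{A cycle which creates little entropy}\label{s.counter}

We now prove Theorem~\ref{t.counter}. The saddle $q$ has two opposite pairs. A passage near $q$ can destroy the domination at index $1$ only if its length is even, and at index $5$ only if its length is odd. A connection of codimension three forces this length to be constant for the orbits that spend much time near $p$.

\subsection{The construction}

\paragraph{A gradient-like map.}
Let $h\colon S^2\to[0,1]$ be the height function, with poles $\mathsf N$ and $\mathsf S$. Let $f_0$ be a product of three diffeomorphisms of $S^2$ which fix the poles, are linear and hyperbolic near them, and strictly decrease $h$ elsewhere. Two of them reverse the orientation. We arrange that, in charts at $p=(\mathsf N,\mathsf S,\mathsf S)$ and $q=(\mathsf S,\mathsf N,\mathsf N)$, the map $f_0$ is respectively
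\begin{align*}
A&=\diag(-e^{-R},\ e^{-3},\ e^{-2},\ e^{-1},\ e,\ -e^R),\\
B&=\diag(e^{-1},\ -e^{-1},\ e^{1/R},\ e,\ e^2,\ -e^2).
\end{align*}
Thus $\Delta(f_0,p)=R+1$.

The function $\Theta=2h_1+h_2+h_3$ strictly decreases outside the eight fixed points. The band $|\Theta-2|<1/2$ is connected. It contains only the fixed points $p$ and $q$, and both have $\Theta=2$. So a limit of orbit segments in this band passes through at most one of them.

\paragraph{Two tubes.}
In the charts, choose points
\begin{center}
\begin{tabular}{ll}
$a_1\in E^u(p)$ with $x_6\neq0$,& $b_1\in E^s(q)$ with $x_1\neq0$,\\
$a_2\in E^u(q)$ with $x_3\neq0$,& $b_2\in E^s(p)$ with $x_4\neq0$.
\end{tabular}
\end{center}
Join $a_k$ to $b_k$ by an arc $\gamma_k$ in the band. We take $\gamma_2$ parallel to $e_2$ near $a_2$ and to $e_5$ near $b_2$, and the arcs otherwise generic. Then all their iterates are pairwise disjoint. They meet the invariant manifolds of $p$ and $q$, which have codimension at least two, only at their endpoints.

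Let $U_1$ be a thin closed neighborhood of $\gamma_1$. It is disjoint from its own iterates. No iterate of $U_1$ meets $\gamma_2$. Indeed, a long orbit segment from near $b_1$ to near $a_2$ has $x_1\neq0$, whereas $\gamma_2$ has $x_1=0$ there. Near $p$ one argues with $x_6$.

Choose a diffeomorphism $\psi_1$ supported in $U_1$, with $\psi_1(a_1)=b_1$, such that $\psi_1(W^u(p)\cap U_1)$ meets $W^s(q)$ only at $b_1$. This is possible since both manifolds are two-dimensional. We take $T_1=D\psi_1(a_1)$ generic. In particular,
\begin{equation}\label{e.basis}
T_1e_4,\ T_1e_5,\ T_1e_6,\ e_1,\ e_2,\ e_3\quad\text{form a basis.}
\end{equation}

Let $U_2$ be a closed neighborhood of $\gamma_2$, whose thinness will depend on $\psi_1$. Let $\psi_2$ be supported in $U_2$, with $\psi_2(a_2)=b_2$. It pushes the disc $W^u(q)\cap U_2$ along $\gamma_2$ until the disc touches the hyperplane $\{x_5=0\}\supset E^s(p)$, at $b_2$ only. We can require that $T_2=D\psi_2(a_2)$ satisfy
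$$T_2E^u(q)=\langle e_2,e_3,e_4,e_6\rangle.$$
Define
$$c_j=(T_2)_{6j}(T_1)_{j6}\quad(j=5,6),\qquad c_j=(T_1^{-1})_{1j}(T_2^{-1})_{j1}\quad(j=1,2).$$
The sixth row of $T_2$ does not vanish on $E^u(q)$, and $T_2^{-1}e_1\notin E^u(q)$. We may precompose $\psi_2$ with a local diffeomorphism which preserves $W^u(q)$ and has any derivative in $SO(2)\times SO(4)$ at $a_2$. So we can ensure
\begin{equation}\label{e.signs}
c_5c_6>0,\qquad c_1c_2<0.
\end{equation}

Set $f=\psi_1\psi_2f_0$. The orbits of $b_1$ and $b_2$ form a cycle with $p$ and $q$. The eigenvalues of $q$ prevent domination at the indices $1$ and $5$. For $i=2,3,4$, the space $T_2F_2$ meets $E_i$ in dimension $i-1$, and $T_2F_i$ has codimension $i-2$ in $T_2F_2$. So $T_2F_i\cap E_i\neq0$. The cycle therefore has no dominated splitting.

\subsection{Length of the passages}
Let $g=\psi_1\psi_2g_0$, with $g_0$ $C^2$-close to $f_0$. Take charts $C^2$-close to the previous ones, in which the local invariant manifolds of $p$ and $q$ for $g_0$ are coordinate spaces and the derivatives $A_g,B_g$ are diagonal. Let $\lambda\approx e^{-1}$ and $\sigma\approx e^{1/R}$ be the fourth eigenvalue of $A_g$ and the third eigenvalue of $B_g$.

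Along a passage near a saddle, the sum of the distances to the saddle is bounded independently of the length. So the deviations of $Dg_0$ from its value at the saddle have a sum which tends to zero as $g\to f$. We combine this with an elementary estimate. If $X$ is diagonal with spectral radius $\rho$, then
\begin{equation}\label{e.product}
\big\|(X+Z_m)\cdots(X+Z_1)-X^m\big\|\leq\rho^m\big(e^{\sum\|Z_j\|/\rho}-1\big).
\end{equation}

Let $\mu$ be a non-atomic ergodic measure of $g$. Since $g_0$ has only eight recurrent points, a typical orbit visits $U_1\cup U_2$ infinitely often in both time directions. Between two visits, it is close to a possibly broken orbit of $f_0$ in the band. If $U_2$ is thin enough and $g$ is close to $f$, the choice of the tubes shows that the visits alternate. There is a long passage near $p$ from $U_2$ to $U_1$, and a long passage near $q$ from $U_1$ to $U_2$. Consequently the visits to $U_1$ take place close to $a_1\mapsto b_1$.

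Consider a visit to $U_1$, preceded by a passage of length $n$ and followed by one of length $m$. Let $\xi\in E^s(p)$ be the stable component of the point before $\psi_1$ is applied. Let $\eta\in E^u(q)$ be its unstable component afterwards. Eliminating the other components by the implicit function theorem gives an equation
$$\Phi_g(\xi,\eta)=0\quad\text{in}\quad\RR^6/\big(T_1E^u(p)+E^s(q)\big)\simeq\RR^2.$$
Here $\Phi_g$ is $C^1$-close to $\Phi_f$, which vanishes at the origin and has derivative $(\xi,\eta)\mapsto T_1\xi-\eta$ there.

By \eqref{e.product}, $\lambda^{-n}\xi$ is close to $x_4(b_2)e_4$, and $\sigma^m\eta$ is close to $x_3(a_2)e_3$. So by \eqref{e.basis}, in a suitable basis of $\RR^2$ and for the maximum norm,
\begin{equation}\label{e.split}
\big\|\nu_g-(\lambda^n,\sigma^{-m})\big\|\leq\frac1{100R}\,(\lambda^n+\sigma^{-m}).
\end{equation}
The vector $\nu_g=-\Phi_g(0,0)$ is the same for all visits, and tends to zero as $g\to f$. The thinness of $U_2$ needed for \eqref{e.split} depends only on $f_0$ and $\psi_1$. We now fix $U_2$ and $\psi_2$.

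By \eqref{e.split}, all the lengths $n$ and $m$ tend to infinity as $g\to f$. Hence the visits to $U_2$ converge to $a_2\mapsto b_2$, and the two transitions have derivatives converging to $T_1$ and $T_2$.

\subsection{Bound on the entropy}
By the variational principle, it is enough to prove $h(g,\mu)\leq30$. We distinguish two cases for a typical orbit.

\medskip\noindent\emph{1. Every visit satisfies $\sigma^{-m}<\lambda^n$.}
Then $n<2m/R$. An iterate expands by at most $e^{R+1}$ near $p$ and $e^{5/2}$ near $q$. The transitions are bounded and arbitrarily rare. So all the Lyapunov exponents of $\mu$ are less than $5$. Ruelle's inequality \cite{Ru} gives $h(g,\mu)\leq30$.

\medskip\noindent\emph{2. Some visit satisfies $\sigma^{-m}\geq\lambda^n$.}
Then $\|\nu_g\|\leq2\sigma^{-m}$. For any other visit, with lengths $n',m'$, \eqref{e.split} first gives $\lambda^{n'},\sigma^{-m'}\leq3\sigma^{-m}$. It then gives
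$$|\sigma^{-m'}-\sigma^{-m}|\leq\frac{8}{100R}\,\sigma^{-m},$$
so $m'=m$. Thus, on the support of $\mu$, all the passages near $q$ have the same length $m$.

Code the orbits of this support by their times of visit to $U_1$ and $U_2$. This defines a continuous factor onto a subshift on three symbols. By Bowen's inequality \cite[Theorem 17]{Bo}, the entropy is at most $\log3$ plus the supremum of the entropies of the fibers.

Assume $m$ is even. Consider two distinct orbits with the same code. During the passages near $p$, write their difference as $v=(v',v_6)\in\RR^5\times\RR$. Let $\rho$ be the spectral radius of $B_g$. By the mean value theorem and \eqref{e.product}, between two passages near $p$ the vector $v$ is multiplied by $T_2B_g^mT_1+o(\rho^m)$. This matrix has norm $O(\rho^m)$. Since $m$ is even and $c_5c_6>0$, its entry $(6,6)$ has modulus at least a constant times $\rho^m$.

Let $\mathcal C=\{|v_6|\geq\Gamma|v'|\}$, with $\Gamma$ large depending only on $f$. Near $p$, this cone is invariant and expanded. By the previous estimates, a vector which leaves the neighborhood of $p$ in $\mathcal C$ returns larger, and with $|v_6|$ comparable to $|v|$. It is back in $\mathcal C$ after a bounded number of iterates. So a difference lying in $\mathcal C$ would grow without bound, which is impossible.

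Hence $|v_6|<\Gamma|v'|$ throughout the passages near $p$. For $g$ close to $f$, it follows that $|v'|$ grows by a factor at most $e^2$ at each of these iterates. Near $q$ the factor is at most $e^{5/2}$, and the transitions are bounded and rare. Thus the restriction of $g^t$ to a fiber has Lipschitz constant $O(e^{3t})$. The entropy of the fiber is at most $6\cdot3$.

If $m$ is odd, apply the same argument to $g^{-1}$, with the first coordinate in place of the sixth. The inequality $c_1c_2<0$ in \eqref{e.signs} bounds the entry $(1,1)$ of $T_1^{-1}B_g^{-m}T_2^{-1}$ from below. The Lipschitz constants are now $O(e^{4t})$, so the fibers have entropy at most $6\cdot4$.

For either parity, $h(g,\mu)\leq24+\log3<30$. This proves Theorem~\ref{t.counter}. Taking $R>30r$ contradicts the conjecture.\qed

\end{document}
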